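\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[marginratio={1:1}]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\SWitt}{\mathrm{SWitt}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\let\phi\varphi
\let\tilde\widetilde

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[Factorization and Schwarz's extended super Mumford form]
{Wiener-Hopf factorization and Schwarz's extended super Mumford form}
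\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schwarz used super tau functions to extend the super Mumford form to a locus in
the super Sato Grassmannian. Maxwell and Voronov showed that the extended form is
invariant under the Neveu-Schwarz and super Heisenberg formal groups. We give a
short proof of their theorem, on every component of the Grassmannian and over any
base. The Lie superalgebra cocycles and their integration are replaced by one
triangular matrix and one Wiener-Hopf factorization.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

On the moduli space of super Riemann surfaces, the line bundle
$\lambda_{3/2}\otimes\lambda_{1/2}^{-5}$ has a canonical trivialization, the super
Mumford form \cite{Vor}, from which the superstring measure is built. Schwarz
\cite{Sch} proposed to extend this form along the super Krichever map to all points
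$L$ of the super Sato Grassmannian such that $gL=L^\perp$ for some $g$ in the super
Heisenberg group. In terms of super tau functions, the extension is
\[
M(L)=\frac{\tau_L(g^3)}{\tau_L(g)^3}.
\]

The Neveu-Schwarz algebra was related to the super Mumford form on moduli space by
Manin \cite{Man2} and Maxwell \cite{Max}, and it is used in \cite{MV2} to construct
a different extension of that form. Maxwell and Voronov proved that Schwarz's
extension is invariant under the Neveu-Schwarz formal group
\cite[Theorem 14.6]{MV}. They write the cocycle of the action on the Berezinian
line bundle as a Berezinian of infinite matrices and differentiate it. They then
compute supertraces on four families of generators, as functions of the component
of the Grassmannian, and return to the groups by series expansions
\cite[\S9]{MV}. The outcome is that a change of coordinates multiplies $\tau_L(g)$
by a factor which is the same at $L$, $gL$, and $g^2L$, and so cancels in $M$.

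Our purpose is to give a simpler proof of this result, Theorem \ref{main} below. We
keep the lifts of \cite{MV} and the final cancellation, but we never compute the
factor. That it does not depend on the component follows from two observations.
First, an automorphism of a free module over a Grassmann algebra $R[\theta]$ has
Berezinian $1$ over $R$, so the Heisenberg group acts on the Berezinian bundle by
commuting operators (Proposition \ref{action}). Second, on the image of the vacuum
under a change of coordinates, any Heisenberg element can be replaced by one that
preserves the canonical section of the bundle (Lemma \ref{WH}). No Lie
superalgebras or representability theorems are needed, and all Berezinians are
computed on modules of finite rank. From \cite{MV} we take only definitions. We
also check that the lifts respect duality, which gives the invariance in the
familiar form with exponent $5$ (Corollary \ref{five}).

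The tools are classical. The description of lifts by relative determinants follows
\cite{ADK,PS}, and measuring a lift against the canonical section is the method of
Segal and Wilson \cite{SW}. That the super Heisenberg group acts without a central
extension goes back to Schwarz \cite{Sch}; see also \cite{DS,BR}. Our proof of this
is a local version of the cancellation behind the super Mumford isomorphism
\cite{Vor}, also used in \cite{FKP}. The link between Toeplitz operators and
Wiener-Hopf factorization is well known \cite{CSW}, and Lemma \ref{WH} uses the
standard argument for an algebra which is a direct sum of two subalgebras,
cf.\ \cite{Atk,CG}. The contribution here is to use this factorization in place of
the cocycle computation.

\subsection*{Conventions}
We work with points over an arbitrary supercommutative $\CC$-algebra $R$. All
constructions commute with base change and all assertions are local on $\Spec R$,
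so the results hold over any superscheme. We shrink $\Spec R$ without comment.
Submodules are graded, and units and isomorphisms are even. We use the standard
properties of the Berezinian of a finitely generated projective module
\cite{Man1}: it is functorial for isomorphisms, multiplicative in short exact
sequences, and inverted both by duality and by the parity change $\Pi$. The parity
of Berezinian lines is suppressed.

\section{The super Heisenberg and super Witt groups}

Let $H=R(\!(z)\!)[\zeta]$ and $H^+=R[\![z]\!][\zeta]$, with $\zeta$ odd, and let
$D=\partial_\zeta+\zeta\partial_z$. We write $e$ for the even symbol
$\Pi[dz|d\zeta]$. Thus $He^j$ is the module of $j/2$-differentials, with parity
reversed when $j$ is odd.

\begin{definition}
Let $\Gamma^0$ be the group of even series $\sum(a_n+\alpha_n\zeta)z^n\in H$ with
$a_0$ invertible and $a_n$ nilpotent for $n<0$. Equivalently, these are the units
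of $H$ which have order $0$ over every residue field of $R$. Let
$Z=\{z^ae^j\mid a,j\in\ZZ\}$ be the group of \emph{shifts}. The \emph{super
Heisenberg group} is $\Gamma=Z\times\Gamma^0$, acting on $H[e,e^{-1}]$ by
multiplication.

The \emph{super Witt group} $\SWitt$ consists of the $z$-adically bicontinuous
$R$-algebra automorphisms $\phi$ of $H$ with
$D(\phi z)=\phi(\zeta)\,D(\phi\zeta)$. It acts on the algebra $H[e,e^{-1}]$ by
$\phi(e)=D(\phi\zeta)\,e$.
\end{definition}

When $R$ is a field $k$, every $\phi\in\SWitt$ has the form
\begin{equation}\label{field}
\phi(z)=zu,\qquad \phi(\zeta)=\zeta v,\qquad \phi(e)=ve,
\qquad u,v\in k[\![z]\!]^\times .
\end{equation}
Indeed, $\phi(z)$ has positive order by continuity, this order is $1$ by
surjectivity, and $v^2=(zu)'$. Passing to residue fields, we see that
$\phi(s\Gamma^0)=s\Gamma^0$ for any $R$ and any $s\in Z$. Put
\[
G=\Gamma\rtimes\SWitt,\qquad G^0=\Gamma^0\rtimes\SWitt .
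\]
Each element of $G$ is uniquely a product $t\chi_0$ with $t\in Z$ and
$\chi_0\in G^0$.

\section{The super Sato Grassmannian}

A \emph{lattice} is a direct summand of $He^j$ lying between $z^nH^+e^j$ and
$z^{-n}H^+e^j$ for some $n$. The quotient of two nested lattices is finitely
generated and projective. Since $G$ acts bicontinuously, it permutes lattices.

\begin{definition}
The $R$-points of the \emph{super Sato Grassmannian} $\Gr_{j/2}$ are the
submodules $L\subset He^j$ which locally have a lattice as a complement. The group
$G$ acts on $\Gr=\coprod_j\Gr_{j/2}$.
\end{definition}

In \cite[\S5]{MV} the complement is defined over $\CC$. This is the same
condition, since a direct summand of a finite free module locally has a complement
spanned by basis vectors.

We label the components so that they can all be treated at once. Given
$\delta\in\ZZ$, put
\[
\theta=z^{-\delta}\zeta,\qquad K=R[\![z]\!][\theta],\qquad
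V=z^{-1}R[z^{-1}][\theta].
\]
Then $H=V\oplus K$, and \emph{both summands are closed under multiplication and
stable under $\theta$}. For $s=z^ae^j$, let $\Gr_s$ be the component containing
the \emph{vacuum} $sV$. It consists of the $L$ for which the addition map
$L\oplus sK\to He^j$ has index $0|0$. In the notation of \cite{MV}, it is
$\Gr_{j/2}(a|a-\delta)$ for even $j$ and $\Gr_{j/2}(a-\delta|a)$ for odd $j$, and
$sV\oplus sK$ is its standard polarization. Thus $\Gr$ is the disjoint union over
$\delta$ of the spaces
\[
\Gr^\delta=\coprod_{s\in Z}\Gr_s .
\]
From now on $\delta$ is arbitrary but fixed.

\begin{lemma}\label{transversal}
For $\chi\in G^0$ and $s\in Z$, the submodules $\chi(sV)$ and $sK$ are
complementary.
\end{lemma}

\begin{proof}
Put $K'=\chi^{-1}(sK)$ and choose a lattice $N\subset K'\cap sK$. We must show
that projection along $sV$ is an isomorphism $K'/N\to sK/N$. This is a map of
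finitely generated projective modules, so by Nakayama's lemma we may assume that
$R$ is a field. Then $K'=sK$ by \eqref{field} and the definition of $\Gamma^0$,
and the map is the identity.
\end{proof}

In particular $K'/N$ and $sK/N$ have the same rank, so $t\chi_0\in G$ maps $\Gr_s$
to $\Gr_{ts}$. Hence $G$ preserves $\Gr^\delta$.

\section{The Berezinian line bundle}

\begin{definition}
The fiber $B(L)$ of the \emph{Berezinian line bundle} at $L\in\Gr_s$ is the
Berezinian of the complex $L\oplus sK\to He^j$. Explicitly, for a lattice $N$
contained in $sK$ and in a lattice complementary to $L$,
\[
B(L)=\Hom\bigl(\Ber(He^j/(L+N)),\ \Ber(sK/N)\bigr).
\]
If $L$ is complementary to $sK$, the \emph{canonical section} $\sigma(L)\in B(L)$
is the Berezinian of the inverse of the isomorphism $sK/N\to He^j/(L+N)$.
\end{definition}

Passing to $N'\subset N$ tensors both arguments of $\Hom$ with $\Ber(N/N')$, so the
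choice of $N$ does not matter. The complex in \cite[\S7]{MV} has $H^+e^j$ in place
of $sK$. This changes $B$ on $\Gr_s$ by a constant line, which we trivialize by
monomials, compatibly with the shifts. So $B$ is the bundle
$\Ber_{j/2}^{(-1)^j}$ on which the groups of \cite{MV} act.

\section{Actions on the Berezinian line bundle}

Let $\chi=t\chi_0\in G$ and $s\in Z$. Put
$K'=\chi^{-1}(tsK)=\chi_0^{-1}(sK)$ and take a lattice $N\subset sK\cap K'$. An
isomorphism $\nu\colon\Ber(sK/N)\to\Ber(K'/N)$ induces one for every smaller $N$.
It therefore defines, for all $L\in\Gr_s$ at once, isomorphisms
\[
B(L)\to B(\chi L),\qquad b\mapsto \Ber(\chi)\circ\nu\circ b\circ\Ber(\chi^{-1}).
\]
We call such a family a \emph{lift} of $\chi$ over $\Gr_s$. The formula shows that
composites of lifts are lifts. Since $\nu$ is unique up to a unit,
\begin{equation}\label{rigid}
\text{two lifts of $\chi$ over $\Gr_s$ differ by a unit of $R$ independent of $L$.}
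\end{equation}

If $L$ is complementary to both $sK$ and $K'$, let $\pi_L\colon sK/N\to K'/N$ be
the projection along $L$. By Lemma \ref{transversal}, we may take $L=sV$.

\begin{definition}[{\cite[\S\S9.1--9.2]{MV}}]
The \emph{standard lift} $\tilde\chi$ is given over each $\Gr_s$ by
$\nu=\Ber\pi_{sV}$.
\end{definition}

Let $P=Z\times K^\times\subset\Gamma$, where $K^\times$ is the group of units of
the algebra $K$.

\begin{lemma}\label{sigma}
We have $\tilde\chi\,\sigma(L)=\sigma(\chi L)$ in each of the following cases:
\begin{enumerate}
\item $\chi\in G$ and $L=sV$;
\item $\chi\in P$ and $L$ is complementary to $sK$;
\item $\chi\in\Gamma$ and $L=fV$ with $f\in s\Gamma^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (2) we have $K'=sK$. In the other cases, Lemma \ref{transversal} shows
that $L$ is complementary to both $sK$ and $K'$. By the definition of $\sigma$, the
lift with $\nu=\Ber\pi_L$ takes $\sigma(L)$ to $\sigma(\chi L)$. Therefore
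\[
\tilde\chi\,\sigma(L)=\Ber(\pi_L^{-1}\pi_{sV})\,\sigma(\chi L).
\]
In cases (1) and (2), the automorphism $\pi_L^{-1}\pi_{sV}$ of $sK/N$ is the
identity.

In case (3), take $N=z^nsK$ with $n$ large. The modules $L$, $sV$, $sK$, $K'$, and
$N$ are all stable under multiplication by $\theta$, so $\pi_L^{-1}\pi_{sV}$
commutes with $\theta$. In the basis $sz^i\mid\theta sz^i$, $0\le i<n$, its matrix
therefore has the form
\[
\begin{pmatrix}A&0\\ C&A\end{pmatrix},
\]
and its Berezinian is $\det A/\det A=1$.
\end{proof}

\begin{prop}\label{action}
For $f,g\in\Gamma$ we have $\tilde g\tilde f=\tilde{gf}$. In particular, the
standard lifts of elements of $\Gamma$ commute.
\end{prop}

\begin{proof}
By Lemma \ref{sigma}(3), both sides take $\sigma(sV)$ to $\sigma(gfsV)$. By
\eqref{rigid}, they agree over $\Gr_s$.
\end{proof}

\section{The Neveu-Schwarz group}

In \cite[\S\S8--11]{MV}, the Neveu-Schwarz group acts on $B$ by the standard lifts
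together with one free scalar for each value of $\delta$. Only this action matters
here. Other normalizations are treated in Remark \ref{scalars}.

\begin{definition}
The \emph{Neveu-Schwarz group} $\NS$ is the group of automorphisms of $B$
generated by the lifts $\tilde\phi$, $\phi\in\SWitt$, and by the operators which
act over each $\Gr^\delta$ as multiplication by a unit of $R$.
\end{definition}

Fix $\phi\in\SWitt$ and put $W=\phi(V)$. Since $\phi$ is an algebra automorphism,
$W$ is closed under multiplication. This gives a Wiener-Hopf factorization.

\begin{lemma}\label{WH}
For every $f\in\Gamma$ there is $p\in P$ such that $fW=pW$.
\end{lemma}

\begin{proof}
As $Z\subset P$, we may assume $f\in\Gamma^0$. By Lemma \ref{transversal}, each of
$W$, $fW$, and $f^{-1}W$ is complementary to $K$. Decomposing $f$ in $fW\oplus K$
and $f^{-1}$ in $f^{-1}W\oplus K$, we find even $w,w'\in W$ with
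\[
p=f(1+w)\in K,\qquad p'=f^{-1}(1+w')\in K .
\]
Then $pp'-1=w+w'+ww'$ lies in $K\cap W=0$. Thus $p\in K^\times$, and $1+w$ and
$1+w'$ are inverse to each other. Both map $W$ into itself, so $(1+w)W=W$ and
$pW=fW$.
\end{proof}

\begin{prop}\label{commutation}
For every $g\in\Gamma$ there is a single unit $\lambda\in R$ such that
\[
\tilde{\phi(g)}\,\tilde\phi=\lambda\,\tilde\phi\,\tilde g
\qquad\text{over all of }\Gr^\delta .
\]
\end{prop}

\begin{proof}
Both $\tilde{\phi(g)}\,\tilde\phi$ and $\tilde\phi\,\tilde g$ are lifts of
$\phi\circ g$. By \eqref{rigid}, the equation holds over $\Gr_s$ with some unit
$\lambda(g,s)$. We must show that this unit does not depend on $s$.

First let $g=t$ be a shift. Evaluating at $\sigma(sV)$ and using Lemma
\ref{sigma}(1), we get
\begin{equation}\label{shift}
\tilde{\phi(t)}\,\sigma\bigl(\phi(s)W\bigr)
=\lambda(t,s)\,\sigma\bigl(\phi(t)\phi(s)W\bigr).
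\end{equation}
By Lemma \ref{WH}, $\phi(s)W=pW$ for some $p\in P$. The lift $\tilde p$ preserves
$\sigma$ by Lemma \ref{sigma}(2) and commutes with $\tilde{\phi(t)}$ by
Proposition \ref{action}. Applying it to the case $s=1$ of \eqref{shift} gives
\[
\tilde{\phi(t)}\,\sigma(pW)=\lambda(t,1)\,\sigma\bigl(\phi(t)pW\bigr).
\]
Comparison with \eqref{shift} shows that $\lambda(t,s)=\lambda(t,1)$.

Now let $g\in r\Gamma^0$ with $r\in Z$. By Proposition \ref{action}, we can compute
$\lambda(gs,1)$ by applying $g$ and the shift $s$ in either order:
\[
\lambda(g,s)\,\lambda(s,1)=\lambda(s,r)\,\lambda(g,1).
\]
We have just shown that $\lambda(s,r)=\lambda(s,1)$, so
$\lambda(g,s)=\lambda(g,1)$.
\end{proof}

\section{Duality and Schwarz's locus}

Let $\res\colon He\to R$ be the coefficient of $z^{-1}\zeta e$. The odd pairing
$\res(xy)$ identifies $He^{1-j}$, up to parity, with the continuous dual of
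$He^j$. Orthogonal complements give a map $L\mapsto L^\perp$ from $\Gr_{j/2}$ to
$\Gr_{(1-j)/2}$. On monomials one sees that
\[
(sV)^\perp=s^\perp V,\qquad (sK)^\perp=s^\perp K,
\qquad\text{where } s^\perp=z^\delta e\,s^{-1}.
\]

\begin{definition}[\cite{Sch}, {\cite[\S13]{MV}}]
\emph{Schwarz's locus} $\mathfrak U$ consists of the $L\in\Gr$ such that
$gL=L^\perp$ for some $g\in\Gamma$.
\end{definition}

\begin{lemma}\label{locus}
If $gL=L^\perp$, then $(\phi L)^\perp=\phi(L^\perp)=\phi(g)\,\phi L$ for
$\phi\in\SWitt$, and $(fL)^\perp=f^{-1}L^\perp=(f^{-2}g)\,fL$ for $f\in\Gamma$. In
particular, $G$ preserves $\mathfrak U$.
\end{lemma}

\begin{proof}
The claim for $f$ is clear. For $\phi$ we need the invariance of the residue, and
we recall the usual argument. Put $\mathsf dF=(DF)e$. Then
$\ker(\res)=\mathsf dH$ and $\res(\mathsf dz/z)=1$. By the chain rule, $\phi$
commutes with $\mathsf d$, so it preserves $\mathsf dH$. Write $\phi(z)=zu$, where
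$u\in\Gamma^0$ has constant coefficient $a_0$. Then
\[
\phi(\mathsf dz/z)-\mathsf dz/z=\mathsf du/u=\mathsf d\log(u/a_0)\in\mathsf dH.
\]
The logarithm converges because $u/a_0-1$ is the sum of a nilpotent element and an
element of $zH^+$. Hence $\res\circ\,\phi=\res$.
\end{proof}

\section{Schwarz's extended super Mumford form}

\begin{definition}[\cite{Sch}, {\cite[\S\S11, 14]{MV}}]
For $g\in\Gamma$ and $L\in\Gr$, the \emph{super tau function} $\tau_L(g)$ is the
isomorphism $\tilde g^{-1}\colon B(gL)\to B(L)$, viewed as an element of
$B(gL)^{-1}\otimes B(L)$. Thus $\tau_L(g)=(\tilde gb)^{-1}\otimes b$ for any
generator $b$ of $B(L)$. Using Proposition \ref{action}, we put
\begin{equation}\label{M}
M(g,L)=\frac{\tau_L(g^3)}{\tau_L(g)^3}
=(\tilde g^3b)^{-1}\otimes(\tilde gb)^3\otimes b^{-2},
\end{equation}
an element of $B(g^3L)^{-1}\otimes B(gL)^3\otimes B(L)^{-2}$. \emph{Schwarz's
extended super Mumford form} on $\mathfrak U$ is $M(L)=M(g,L)$, where
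$gL=L^\perp$.
\end{definition}

Neither $g^3L$ nor $M(L)$ depends on the choice of $g$. Indeed, any other choice is
$gf$ with $fL=L$. Then $\tilde fb=\kappa b$ for a unit $\kappa$, and \eqref{M} is
multiplied by $\kappa^{-3}\kappa^3=1$.

\begin{prop}\label{heisenberg}
The form $M$ is invariant under the super Heisenberg group.
\end{prop}

\begin{proof}
Let $f\in\Gamma$ and use the generator $\tilde fb$ of $B(fL)$ in \eqref{M}.
Proposition \ref{action} gives $M(g,fL)=\tilde fM(g,L)$. On $\mathfrak U$, Lemma
\ref{locus} replaces $g$ by $f^{-2}g$, so that $g^3L$, $gL$, and $L$ are moved by
$f^{-5}$, $f^{-1}$, and $f$. The same proposition gives
\[
M(fL)=(\tilde f^{-5}\tilde g^3b)^{-1}\otimes(\tilde f^{-1}\tilde gb)^3
\otimes(\tilde fb)^{-2},
\]
which is the image of $M(L)$ under the lifts of these three elements.
\end{proof}

We now come to the main result. As in \cite{MV}, the group $\NS$ acts on $M$
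through the tau functions, that is, on each of the three factors of \eqref{M}.

\begin{theorem}[{\cite[Theorem 14.6]{MV}}]\label{main}
Schwarz's extended super Mumford form is invariant under the Neveu-Schwarz group:
if $\Phi\in\NS$ lies over $\phi\in\SWitt$, then
\[
\Phi\bigl(M(L)\bigr)=M(\phi L)\qquad\text{for all }L\in\mathfrak U .
\]
More generally, $\Phi(M(g,L))=M(\phi(g),\phi L)$ for all $g\in\Gamma$ and
$L\in\Gr$.
\end{theorem}

\begin{proof}
By Lemma \ref{locus}, the second assertion implies the first, and it suffices to
prove it for the generators of $\NS$. The points $g^kL$ all lie in one
$\Gr^\delta$. Hence a scalar $c$ multiplies \eqref{M} by $c^{-1+3-2}=1$.

Let $\Phi=\tilde\phi$, and compute $M(\phi(g),\phi L)$ with the generator
$\tilde\phi b$. By Proposition \ref{commutation},
\[
\tilde{\phi(g)}^{\,k}(\tilde\phi b)=\lambda^k\,\tilde\phi(\tilde g^kb).
\]
Substituting $k=3$ and $k=1$ into \eqref{M}, we obtain
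\[
M(\phi(g),\phi L)=\lambda^{-3}\lambda^{3}\,\tilde\phi\bigl(M(g,L)\bigr)
=\tilde\phi\bigl(M(g,L)\bigr).\qedhere
\]
\end{proof}

\begin{rem}\label{scalars}
The theorem determines the action of every lift of $\phi$, however normalized. By
\eqref{rigid}, such a lift is $c\,\tilde\phi$, where $c$ assigns a unit to each
component. It multiplies $M$ by
\[
c(g^3L)^{-1}\,c(gL)^3\,c(L)^{-2}.
\]
This equals $1$ whenever $c=c_0c_1^ac_2^j$ on $\Gr_{z^ae^j}$, so these scalars may
be adjoined to $\NS$. It is not $1$ for general $c$. In particular, the group
$(\CC^*)^{\ZZ^3}$ in the diagram of \cite[Definition 10.1]{MV} has to act as it
does in the proof given there, through one scalar for each $\delta$, rather than by
independent rescalings of the components.
\end{rem}

Finally, we rewrite $M$ with two factors. For $L\in\Gr_s$, the complexes defining
$B(L)$ and $B(L^\perp)$ are quasi-isomorphic to $L\to He^j/sK$ and to its
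parity-reversed transpose $(sK)^\perp\to He^{1-j}/L^\perp$. This gives an
isomorphism
\[
\beta\colon B(L)\otimes B(L^\perp)\to R,
\]
which takes $\sigma(L)\otimes\sigma(L^\perp)$ to $1$ when the complexes are
acyclic. By means of $\beta$, the form $M(L)$ becomes an element of
$B(g^3L)^{-1}\otimes B(L)^{-5}$. For $j=0$ this line is
$\Ber_{3/2}(g^3L)\otimes\Ber_{0/2}(L)^{-5}$.

\begin{cor}\label{five}
As a section of $B(g^3L)^{-1}\otimes B(L)^{-5}$, the form $M$ is invariant under
every $\tilde\phi$ acting on these two factors.
\end{cor}

\begin{proof}
By Theorem \ref{main}, it suffices to show that $\tilde\phi\otimes\tilde\phi$
preserves $\beta$. The construction of $\beta$ makes sense for any lattice in place
of $sK$, and it commutes with transport by $\phi$, which preserves the pairing.
Replacing $sK$ by $K'$ tensors $\beta$ with the duality between
$\Ber(K'/N)\otimes\Ber(sK/N)^{-1}$ and the corresponding line for the orthogonal
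lattices. This duality does not involve $L$. Hence $\tilde\phi\otimes\tilde\phi$
multiplies $\beta$ by a unit independent of $L\in\Gr_s$. At $L=sV$ we have
$L^\perp=s^\perp V$, and Lemma \ref{sigma}(1) shows that the unit is $1$.
\end{proof}

\end{document}
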